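# A short proof that the Khovanov–Seidel action recovers the Lawrence–Krammer–Bigelow representation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Queffelec, Thiel and Wagner recovered the Lawrence–Krammer–Bigelow (LKB) representation from the Khovanov–Seidel braid action, using Grothendieck groups attached to stability conditions. We give a short proof of their theorem. The rule $\beta P_1\mapsto\beta e_{12}$ assigns an LKB vector to every object in the braid orbit of one projective module, without reference to a stability condition. Restricting this rule to stable objects gives all the required identifications at once.

## 1. The theorem

We use the conventions of [QTW]. Let $B=B_{n+1}$ have Artin generators $\sigma_1,\dots,\sigma_n$, and write $s_i=\sigma_i^{-1}$. Put
$$R=\mathbb Z[q^{\pm1},t^{\pm1}],\qquad x=tq^{-1},\qquad y=-t^{-1},\qquad \lambda=tq^{-2}=-x^2y .$$
Then $R=\mathbb Z[x^{\pm1},y^{\pm1}]$. Let $U$ be the group of monomials $t^kq^l$.

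**The LKB representation.** Let $V$ be the free $R$-module with basis $e_{ij}$, $1\le i<j\le n+1$. The group $B$ acts by the formulas of [PP]:
$$
s_ke_{ij}=\begin{cases}
xe_{i-1,j}+(1-x)e_{ij}&k=i-1,\\
e_{i+1,j}-xy(x-1)e_{k,k+1}&k=i<j-1,\\
-x^2y\,e_{k,k+1}&k=i=j-1,\\
e_{ij}-y(x-1)^2e_{k,k+1}&i<k<j-1,\\
e_{i,j-1}-xy(x-1)e_{k,k+1}&i<k=j-1,\\
xe_{i,j+1}+(1-x)e_{ij}&k=j,\\
e_{ij}&\text{otherwise.}
\end{cases}\tag{1}
$$
As in [QTW], these matrices are assigned to the inverses of the generators. Thus our $\beta w$ is their $\rho(\tilde\beta)w$.

**The Khovanov–Seidel action.** Let $A$ be the zigzag algebra of type $A_n$, with primitive idempotents $\varepsilon_i$. The space $\varepsilon_iA\varepsilon_j$ has graded dimension $1+q^2$ if $i=j$, has graded dimension $q$ if $|i-j|=1$, and is zero otherwise.

Let $\mathcal C$ be the bounded homotopy category of finitely generated graded projective $A$-modules, and let $P_i=A\varepsilon_i$. For $u=t^kq^l\in U$, write $uX=X\{k\}\langle l\rangle$ for the shift raising homological degree by $k$ and internal degree by $l$. The group $B$ acts on $\mathcal C$, commuting with shifts, by tensoring with
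$$
\sigma_i=\big(t^{-1}A\varepsilon_i\otimes\varepsilon_iA\to A\big),\qquad
s_i=\big(A\to\lambda\,A\varepsilon_i\otimes\varepsilon_iA\big).\tag{2}
$$
The maps are multiplication and its adjoint. For $1\le i<j\le n+1$, put
$$P_{ij}=\big(x^{i-j+1}P_i\to\cdots\to x^{-1}P_{j-2}\to P_{j-1}\big),$$
with differentials given by the arrows of the quiver.

**Stability conditions.** Let $\tau=(\mathcal P,Z)$ be a stability condition on a triangulated category with suspension $\Sigma$. As usual, the abelian categories $\mathcal P(\phi)$ are taken to have finite length. Their simple objects are the *stable* objects.

Write $X_\phi$ for the Harder–Narasimhan (HN) factor of $X$ of phase $\phi$. The *mass* of $X$ is $m(X)=\sum_\phi|Z(X_\phi)|$. An exact triangle $E\to F\to G\to\Sigma E$ is *thin* if $m(F)=m(E)+m(G)$. The group $K_0^\tau$ is generated by isomorphism classes of objects, subject to $[F]=[E]+[G]$ for thin triangles.

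As in [QTW, §4.1], fix a stability condition $\tau_0$ on $\mathcal C$ whose stable objects are the $uP_{ij}$, $u\in U$, and let $T=B\tau_0$. For $\tau\in T$, the ring $R$ acts on $K_0^\tau$ by shifts. Each braid induces an isomorphism $\beta_*:K_0^\tau\to K_0^{\beta\tau}$. Let $\tilde T$ be the quotient of $T$ that identifies stability conditions with the same stable objects.

**Theorem** ([QTW, Theorem 4.4]). *For each $\tau\in T$, the stable objects form a $\mathbb Z$-basis of $K_0^\tau$. There are $R$-linear isomorphisms $M_\tau:V\to K_0^\tau$ such that:*

1. *written in the basis of stable objects, $M_\tau$ depends only on the class of $\tau$ in $\tilde T$;*
2. *for all $\beta\in B$ and $\tau\in T$, the map $M_{\beta\tau}^{-1}\beta_*M_\tau$ is the LKB action of $\beta$ on $V$.*

Identify $V$ with a reference copy of $K_0^{\tau_0}$ by $e_{ij}\leftrightarrow[P_{ij}]$. In the language of [QTW], the theorem then says that $(M_\tau)$ is a compatible identification system for $(B,\tilde T)$ recovering the LKB representation.

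### Previous work and what is new

The only earlier proof I know is that of [QTW]. It has four steps.

- It shows that the stabilizer of the class of $\tau_0$ is generated by $\gamma=\sigma_1\cdots\sigma_n$. This uses Licata and Queffelec's categorical description of dual Garside length [LQ, Theorem 4.1].
- It computes the full LKB matrix of $\gamma^{-1}$.
- It proposes a change of basis and verifies, by collecting the terms of eight expressions, that this makes the matrix monomial.
- It compares the result with the action of $\gamma^{-1}$ on the stable objects.

The proof below needs none of these steps. We never determine which stability conditions are equivalent, and we use no Garside theory. The only cancellation in $V$ is a two-line identity on three strands. The change of basis of [QTW] comes out as a consequence.

The theorem follows from two propositions. Let $\mathcal S$ be the set of isomorphism classes of the objects $u\beta P_1$, with $u\in U$ and $\beta\in B$.

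**Proposition A.** *The rule $v(u\beta P_1)=u\beta e_{12}$ defines a $(U\times B)$-equivariant map $v:\mathcal S\to V$. Each $P_{ij}$ belongs to $\mathcal S$, and*
$$v(P_{ij})=e_{ij}+(1-x)\sum_{i<r<j}x^{r-j}e_{ir}.\tag{3}$$

**Proposition B.** *For any stability condition $\tau$ on a triangulated category, $K_0^\tau$ is free abelian on the isomorphism classes of stable objects.*

Proposition A is the main new step. It is suggested by two familiar constructions: arcs in a punctured disc give objects of $\mathcal C$ [KS], and they also give LKB vectors through the forks of Krammer and Bigelow [Kr, Bi]. We need neither construction.

Proposition B is [QTW, Theorem 2.10] without its hypothesis that the masses of stable objects are linearly independent. We prove it in §3, so that no result of [QTW] is assumed.

Apart from basic facts about braids, spherical twists and stability conditions, our only input is Khovanov and Seidel's faithfulness theorem: *a braid that acts on $\mathcal C$ by a functor isomorphic to the identity is trivial* [KS]. The earlier proof uses a refinement of this theorem, through [LQ].

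**Proof of the Theorem from A and B.** The stable objects of $\beta\tau_0$ are the $u\beta P_{ij}$, so they lie in $\mathcal S$. By Proposition B, we may define an $R$-linear map
$$\Phi_\tau:K_0^\tau\to V,\qquad [S]\mapsto v(S)\quad\text{for $S$ stable}.$$
It depends only on the set of stable objects, because $v$ does not involve $\tau$. Equivariance of $v$ gives
$$\Phi_{\beta\tau}\circ\beta_*=\beta\circ\Phi_\tau.\tag{4}$$
Formula (3) is unitriangular, so $\Phi_{\tau_0}$ is an isomorphism. By (4), every $\Phi_\tau$ is an isomorphism. Take $M_\tau=\Phi_\tau^{-1}$. ∎

Formula (3) is exactly the matrix $M_{\tau_0}^{-1}$ of [QTW]. Since (4) determines all the other maps, we obtain the same identification system as they do.

## 2. Proof of Proposition A

Write $e_i=e_{i,i+1}$. The objects $P_i$ and the vectors $e_i$ obey the same three rules.

**Lemma 1.**
$$
\begin{array}{lll}
s_iP_i\cong\lambda P_i, & s_ie_i=\lambda e_i; &\\
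s_jP_i\cong P_i, & s_je_i=e_i &\quad\text{if }|i-j|\ge2;\\
s_is_jP_i\cong xP_j,\qquad & s_is_je_i=xe_j&\quad\text{if }|i-j|=1.
\end{array}
$$

*Proof.* For the objects, use (2). We have $s_iP_i=(P_i\to tP_i\oplus\lambda P_i)$. The first component is the identity of the underlying module, and cancelling it leaves $\lambda P_i$. The second rule holds because $\varepsilon_jA\varepsilon_i=0$. If $|i-j|=1$, then
$$s_jP_i=(P_i\to xP_j)\cong x\,(x^{-1}P_i\to P_j)=x\,\sigma_iP_j .$$
Applying $s_i$ gives the third rule.

For the vectors, the first two rules are cases of (1). Suppose $|i-j|=1$, and put $w=e_{k,k+2}$ with $k=\min(i,j)$. By (1),
$$s_je_i=xw+(1-x)e_i,\qquad s_iw=e_j-xy(x-1)e_i .$$
Hence
$$s_is_je_i=xe_j-x^2y(x-1)e_i-x^2y(1-x)e_i=xe_j.\qquad∎$$

The next lemma is classical; see [FRZ]. We recall the argument.

**Lemma 2.** *Every braid commuting with $\sigma_1$ lies in the subgroup generated by $\sigma_1$, $\sigma_2\sigma_1^2\sigma_2$ and $\sigma_3,\dots,\sigma_n$. (If $n=1$, only $\sigma_1$ occurs.)*

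*Proof.* Assume $n\ge2$, and view $B$ as the mapping class group of a punctured disc. Then $\sigma_1^2$ is the Dehn twist about a circle enclosing the first two punctures. A mapping class commuting with a Dehn twist preserves its circle up to isotopy [FM, §3.3]. So the first two strands of our braid run inside a tube. Up to a power of $\sigma_1$, the braid is therefore obtained by doubling the first strand of an $n$-strand braid whose permutation fixes $1$.

Let $b_1,\dots,b_{n-1}$ be the Artin generators of $B_n$. The braids whose permutation fixes $1$ are generated by $b_1^2,b_2,\dots,b_{n-1}$. Indeed, the subgroup generated by these elements realizes every permutation fixing $1$. It also contains all the standard generators $b_{j-1}\cdots b_{i+1}b_i^2b_{i+1}^{-1}\cdots b_{j-1}^{-1}$ of the pure braid group.

Doubling the first strand sends $b_1^2$ to $\sigma_2\sigma_1^2\sigma_2$, and sends $b_i$ to $\sigma_{i+1}$ for $i\ge2$. ∎

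**The map $v$ is well defined.** We must show that, for $\beta\in B$ and $u\in U$,
$$\beta P_1\cong uP_1\quad\Longrightarrow\quad\beta e_1=ue_1.\tag{5}$$

By (2), $\sigma_1$ is the spherical twist $T_{P_1}$, where
$$T_X=\operatorname{Cone}\big(X\otimes_{\mathbb C}X^\vee\xrightarrow{\ \mathrm{ev}\ }A\big),\qquad X^\vee=\operatorname{Hom}_A(X,A).$$
Shifts cancel in $X\otimes X^\vee$, so $T_{uX}\cong T_X$. Conjugation by $\beta$ carries the evaluation map of $X$ to that of $\beta X$. This gives the standard identity $\beta T_X\beta^{-1}\cong T_{\beta X}$ (cf. [ST, §2]).

If $\beta P_1\cong uP_1$, it follows that $\beta\sigma_1\beta^{-1}$ and $\sigma_1$ act by isomorphic functors. By faithfulness, $\beta$ commutes with $\sigma_1$.

Now consider the subgroup
$$\Gamma=\{g\in B:\ gP_1\cong u'P_1\text{ and }ge_1=u'e_1\text{ for some }u'\in U\}.$$
By Lemma 1, it contains

- $s_1$, with $u'=\lambda$;
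- $s_3,\dots,s_n$, with $u'=1$;
- $(s_2s_1)(s_1s_2)$, with $u'=x^2$.

These are the inverses of the generators in Lemma 2, so $\beta\in\Gamma$. Distinct shifts of $P_1$ are not isomorphic, so the monomial attached to $\beta$ is $u$. This proves (5). Equivariance holds by definition.

**Formula (3).** We have $v(P_1)=e_1$, so the third rule of Lemma 1 gives $P_i\in\mathcal S$ and $v(P_i)=e_i$ for every $i$. This is (3) for $j=i+1$.

Let $i<j\le n$. The functor $\varepsilon_jA\otimes_A-$ kills every term of $P_{ij}$ except the last. Thus (2) gives
$$s_jP_{ij}=\big(x^{i-j+1}P_i\to\cdots\to P_{j-1}\to xP_j\big)\cong xP_{i,j+1}.$$
Hence $P_{i,j+1}\in\mathcal S$ and $v(P_{i,j+1})=x^{-1}s_jv(P_{ij})$. By (1), $s_j$ sends $e_{ij}$ to $xe_{i,j+1}+(1-x)e_{ij}$ and fixes $e_{ir}$ for $r<j$. Formula (3) follows by induction on $j$. ∎

## 3. Proof of Proposition B

We use the following basic facts [Br, §§3, 5]. For each $\theta\in\mathbb R$, the category $\mathcal P((\theta,\theta+1])$ is the heart of a bounded $t$-structure. Its cohomology functor $H_\theta$ is the truncation that keeps the HN factors with phases in $(\theta,\theta+1]$. Each assignment $X\mapsto X_\phi$ is an additive functor.

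The function $r_\theta(X)=\operatorname{Im}(e^{-i\pi\theta}Z(X))$ is additive and nonnegative on this heart, where it vanishes exactly on $\mathcal P(\theta+1)$. Put $h(a)=\sin\pi a$ for $0\le a\le1$, and $h(a)=0$ otherwise. For any object $X$, define
$$f_X(\theta)=r_\theta(H_\theta X)=\sum_\phi|Z(X_\phi)|\,h(\phi-\theta).$$
This function is continuous, and
$$\int_{\mathbb R}f_X=\frac2\pi\,m(X).\tag{6}$$
This is a form of the Cauchy–Crofton formula for the length of the HN polygon. Ikeda [Ik] used HN polygons to prove the triangle inequality for mass. For conditions under which that inequality is strict or an equality, see also [HKKP, Proposition 2.13].

**Lemma 3.** *A triangle $E\to F\to G\xrightarrow{\delta}\Sigma E$ is thin if and only if $H_\theta(\delta)=0$ for all $\theta$. In that case, for every $\phi$, the sequence*
$$0\to E_\phi\to F_\phi\to G_\phi\to0\tag{7}$$
*is exact in $\mathcal P(\phi)$.*

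*Proof.* Let $I_\theta\subset H_\theta\Sigma E$ be the image of $H_\theta(\delta)$. The long exact cohomology sequence gives an exact sequence
$$0\to\Sigma^{-1}I_{\theta+1}\to H_\theta E\to H_\theta F\to H_\theta G\to I_\theta\to0 .$$
Therefore
$$(f_E+f_G-f_F)(\theta)=r_\theta(\Sigma^{-1}I_{\theta+1})+r_\theta(I_\theta)\ge0.\tag{8}$$
If all the $I_\theta$ vanish, then (6) shows that the triangle is thin.

Conversely, suppose that the triangle is thin. The continuous nonnegative function (8) has integral zero, so it vanishes. Thus $I_\theta\in\mathcal P(\theta+1)$ for every $\theta$. Increasing $\theta$ slightly does not change the morphism $H_\theta(\delta)$, so we may assume that all phases of $H_\theta\Sigma E$ are less than $\theta+1$. This object then has no nonzero subobject of phase $\theta+1$. Hence $H_\theta(\delta)=0$.

It remains to prove that the complex (7) is exact. We know that $0\to H_\theta E\to H_\theta F\to H_\theta G\to0$ is exact for every $\theta$. Let $X$ denote any of $E,F,G$.

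- For $\theta=\phi-1$, the object $X_\phi$ is naturally a subobject of $H_\theta X$. So $E_\phi\to F_\phi$ is a monomorphism.
- For $\theta$ slightly less than $\phi$, the object $X_\phi$ is naturally a quotient of $H_\theta X$. So $F_\phi\to G_\phi$ is an epimorphism.
- Distinct translates of $h$ are linearly independent, since their supports have distinct left endpoints. So $f_F=f_E+f_G$ gives $Z(F_\phi)=Z(E_\phi)+Z(G_\phi)$. The middle homology of (7) is then an object of $\mathcal P(\phi)$ with central charge zero, and so it is zero. ∎

**Proof of Proposition B.** Let $L$ be the free abelian group on the isomorphism classes of stable objects. For an object $X$, let $\psi(X)\in L$ be the sum of the Jordan–Hölder factors of all the $X_\phi$. By (7), $\psi$ is additive on thin triangles. It therefore defines a left inverse to the natural map $L\to K_0^\tau$.

The triangles of an HN filtration are thin, and so are the short exact sequences in each $\mathcal P(\phi)$. Hence $L\to K_0^\tau$ is also surjective. ∎

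This completes the proof of the Theorem.

**Remark.** Lemma 3 also shows that thin triangles form an extriangulated structure in the sense of [NP], which is [QTW, Theorem 2.4]. The maps killed by all the $H_\theta$ form an additive subbifunctor of $\operatorname{Hom}(-,\Sigma-)$. This gives (ET1), while (ET2), (ET3) and its dual are inherited from the triangulated category.

For (ET4), note that a map $a$ begins a thin triangle exactly when every $H_\theta(a)$ is a monomorphism. If composable maps $a$ and $b$ have this property, so does $ba$. The remaining triangle of the octahedron is $\operatorname{Cone}a\to\operatorname{Cone}ba\to\operatorname{Cone}b$. It is thin because its connecting map factors through that of the triangle on $b$. The opposite axiom is dual.
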